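\documentclass{scrartcl}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}\newcommand{\ph}{\varphi}\newcommand{\om}{\omega}
\newcommand{\mf}{\mathfrak{m}}\newcommand{\nf}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\K}{\mathbb{K}}
\newcommand{\lx}{\mathsf{x}}\newcommand{\ly}{\mathsf{y}}\newcommand{\lo}{\mathsf{o}}
\newcommand{\rt}{\mathsf{r}}\newcommand{\lf}{\mathsf{l}}
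\newcommand{\nil}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}\DeclareMathOperator{\res}{res}

\title{Pseudo-Unitarizable Weight Modules over Generalized Weyl Algebras:
Arbitrary Orbits and the Isometry Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pseudo-unitarizable weight modules with finite-dimensional
weight spaces over a rank one generalized Weyl algebra with involution
$X^\ast=Y$. Hartwig did this for real orbits and left the remaining case open.
We then classify the modules together with their symmetric or skew-symmetric
forms, up to isometry and in every characteristic, assuming the forms to be
trace-valued. On a self-dual band with breaks, the complete invariant is an
arbitrary invertible matrix up to twisted congruence. When the induced
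automorphism of the residue field has finite order, we decide in closed form
which indecomposable modules carry a symmetric form and which carry a
skew-symmetric one.
\end{abstract}

\section{Introduction}
A module over a ring with involution is called pseudo-unitarizable if it carries
a non-degenerate invariant form, possibly indefinite. Three questions arise.
Which modules have such a form? When can the form be taken to be symmetric?
And when are two symmetric forms isometric? Over an algebraically closed field,
general existence and uniqueness results were obtained in \cite{MT}.

We study these questions for the generalized Weyl algebras $A=R(\si,t)$ of
Bavula \cite{B}, a class which contains $U(\mathfrak{sl}_2)$ and
$U_q(\mathfrak{sl}_2)$. Drozd, Guzner and Ovsienko \cite{DGO} classified the
indecomposable weight $A$-modules with finite-dimensional weight spaces. Each of
them is supported in a $\si$-orbit $\om$ of maximal ideals of $R$.
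Hartwig \cite{H} defined admissible forms on these modules and showed that a
nonzero form can exist only if $\om^\ast=\om$. His main results
\cite[Theorems 5.2, 5.3, 5.6, 5.8, 5.13]{H} list the pseudo-unitarizable
indecomposable modules when $\om$ is \emph{real}, meaning that $\ast$ fixes each
of its points. The case where $\ast$ preserves $\om$ but moves its points was
left open. The later paper \cite{H2} concerns simple modules over certain rank
two algebras, and we know of no treatment of the open case.

This paper has three aims.
\begin{enumerate}
\item[1)] To remove the hypothesis on the orbit. Theorem \ref{thm:main}
describes the pseudo-unitarizable modules on every orbit. One formula for the
dual of a band module covers the real and the non-real case.
\item[2)] To classify the forms, and not only the modules.
Theorem \ref{thm:isometry} gives complete isometry invariants for symmetric and
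skew-symmetric forms, on decomposable modules too, and says which values of the
invariants occur.
\item[3)] To decide which of the two symmetry types a given indecomposable
module admits. Theorem \ref{thm:sign} gives a closed answer, including
characteristic two, whenever $\si^{|\om|}$ has finite order on the residue
fields. This holds on all finite orbits if $R$ is a finitely generated algebra
over a field and $\si$ is linear.
\end{enumerate}
Just as \cite{DGO} classifies modules up to similarity of skew polynomials,
Theorem \ref{thm:isometry} classifies forms up to problems on a single vector
space, chiefly twisted congruence of matrices. Every twisted congruence problem
really occurs (Section \ref{sec:field}). The theorem assumes that the forms are
trace-valued. This is automatic except on a real orbit in characteristic two
with trivial conjugation. There the theorem is false without the assumption
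(Section \ref{sec:sharp}), and we do not classify the remaining forms up to
isometry.

Several ideas come from earlier work. The ordering of words and the description
of morphisms in Section \ref{sec:class} follow \cite{GP}, \cite{CB}
and \cite{K}. Removing the radical part of a form by successive approximation is
a standard device; in characteristic not two it reduces isometry problems to
Hermitian forms over division rings, once the self-dual indecomposables and
their symmetry types are known \cite{QSS}, \cite{S}. Lemma \ref{lem:half} is
what makes the device work here in characteristic two. The asymmetry of a
sesquilinear form is the basic tool of \cite{RS} and \cite{HS}, and the untwisted
case of Theorem \ref{thm:sign} comes down to classical facts on isometries and
asymmetries, see \cite{W} and \cite{HS}. Finally, polarized $1$-truncated
Dieudonn\'e modules over an algebraically closed field, classified by
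Oort \cite{O} and, with additional structure, by Moonen \cite{M}, are special
cases of the objects studied here. Those of inert unitary type live on non-real
orbits.

Section \ref{sec:setup} fixes the definitions. In Section \ref{sec:class} we
restate the classification of \cite{DGO} without bases, and in
Section \ref{sec:forms} we describe duals and forms in the same terms. The main
theorems are proved in Sections \ref{sec:modules} and \ref{sec:symmetric}.
Examples are collected in Section \ref{sec:examples}.

\section{Setup}\label{sec:setup}
We fix
\begin{itemize}
\item a commutative ring $R$ with $1$,
\item commuting automorphisms $\si$ and $\ast$ of $R$, with $r^{\ast\ast}=r$
for all $r\in R$,
\item an element $t\in R$ with $t^\ast=t$.
\end{itemize}
The algebra $A=R(\si,t)$ is generated by $R$, $X$ and $Y$ subject to
\[YX=t,\quad XY=\si(t),\quad Xr=\si(r)X,\quad Yr=\si^{-1}(r)Y\qquad(r\in R).\]
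Let $\om$ be a $\si$-orbit of maximal ideals. Put $\K_\mf=R/\mf$ and
$R_\om=\bigoplus_{\mf\in\om}\K_\mf$. An ideal $\mf$ is a \emph{break} if
$t\in\mf$. We write $p=|\om|$, and $m$ for the number of breaks in $\om$.
Fix $\mf_0\in\om$, a break if there is one, and put $\K=\K_{\mf_0}$.

Unless stated otherwise, a \emph{module} is an $A$-module
$V=\bigoplus_{\mf\in\om}V_\mf$ with $\mf V_\mf=0$ and
$\dim_{\K_\mf}V_\mf<\infty$ for all $\mf$.

\begin{definition}[\cite{H}]
A biadditive map $F:V\times V\to R_\om$ is \emph{sesquilinear} if
$F(rv,v')=rF(v,v')=F(v,r^\ast v')$ for $r\in R$. It is an \emph{admissible form}
if in addition
\[F(Xv,v')=\si\big(F(v,Yv')\big),\qquad F(Yv,v')=\si^{-1}\big(F(v,Xv')\big).\]
It is \emph{non-degenerate} if its left and right kernels vanish. A module with
a non-degenerate admissible form is \emph{pseudo-unitarizable}.
\end{definition}

We use the following elementary facts from \cite[Section 3]{H}. A sesquilinear
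form vanishes on $V_\mf\times V_\nf$ unless $\nf=\mf^\ast$, and then takes values
in $\K_\mf$. So if $\om^\ast\ne\om$, only the zero module is pseudo-unitarizable.
\emph{From now on we assume $\om^\ast=\om$.} Then either $\om$ is real, or $p$ is
finite and even and $\mf^\ast=\si^{p/2}(\mf)$ for all $\mf\in\om$. In the second
case $m$ is even, because $t^\ast=t$. The map of $R_\om$ induced by $\ast$ is
called conjugation and is written $\la\mapsto\overline\la$.

The \emph{finitistic dual} $V^\sharp$ consists of the additive maps
$\psi:V\to R_\om$ with $\psi(rv)=r^\ast\psi(v)$ which vanish on almost all weight
spaces. It is a module under
\[(r\psi)(v)=r\psi(v),\qquad (X\psi)(v)=\si\big(\psi(Yv)\big),\qquad
(Y\psi)(v)=\si^{-1}\big(\psi(Xv)\big),\]
and $V^{\sharp\sharp}\simeq V$. The rule $\tilde F(v)=F(v,\cdot)$ identifies
admissible forms with $\Hom_A(V,V^\sharp)$, and non-degenerate ones with
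isomorphisms. If $F$ is admissible, so is its adjoint
$F^\sharp(v,v')=\overline{F(v',v)}$.

\begin{definition}
Let $\ep=\pm1$. An admissible form $F$ is \emph{$\ep$-symmetric} if
$F^\sharp=\ep F$. It is then called \emph{trace-valued} if every $F(v,v)$ has the
form $\la+\ep\overline\la$ with $\la\in R_\om$. An \emph{isometry} is a module
isomorphism which preserves the forms.
\end{definition}

\begin{remark}
Suppose there are $a_\mf\in\K_\mf$ with $a_\mf+\overline{a_{\mf^\ast}}=1$ for all
$\mf\in\om$. Then every $\ep$-symmetric form is trace-valued: take
$\la=aF(v,v)$. Such $a_\mf$ exist unless $\om$ is real, $\K$ has characteristic
two and conjugation is trivial. In that case trace-valued means alternating.
\end{remark}

\section{The classification of weight modules}\label{sec:class}

\subsection{Notation}
We record at each basis vector of a module from \cite{DGO} the whole word that
is seen from that vector.

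\begin{definition}
A \emph{position} is a triple $\al=(\mf,I,\zeta)$, where $\mf\in\om$ is its
\emph{weight}, $I\subseteq\Z$ is an interval containing $0$, and
$\zeta=(\zeta_i)_{i\in\Z}$ is a sequence in $\{\lx,\ly,\lo,\nil\}$, such that:
\begin{itemize}
\item if $i,i+1\in I$, then $\zeta_i\in\{\lx,\ly\}$ when $\si^i(\mf)$ is a break,
and $\zeta_i=\lo$ when it is not;
\item $\zeta_i=\nil$ for all other $i$;
\item $\si^i(\mf)$ is a break whenever exactly one of $i,i+1$ lies in $I$.
\end{itemize}
\end{definition}

Put $\rt(\al)=\zeta_0$ and $\lf(\al)=\zeta_{-1}$. If $\rt(\al)\neq\nil$, the
\emph{successor} of $\al$ is $\al^+=(\si(\mf),I-1,(\zeta_{i+1})_i)$. We write
$\al^{+j}$ for the $j$th successor. The map $\al\mapsto\al^+$ is injective, so the
connected components of the graph with arrows $\al\to\al^+$ are paths, called
\emph{strings}, and finite cycles, called \emph{bands}.

Let $\dagger$ interchange $\lx$ and $\ly$ and fix $\lo$ and $\nil$. It acts on
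words letter by letter. Put $\al^\dagger=(\mf^\ast,I,\zeta^\dagger)$. This is an
involution on positions which commutes with taking successors.

For positions of the same weight we write $\be\le\al$ if both of the following
hold:
\begin{itemize}
\item the sequence $(\zeta_0,\zeta_1,\ldots)$ of $\be$ is lexicographically at
most that of $\al$, for the order $\ly<\nil<\lx$;
\item the sequence $(\zeta_{-1},\zeta_{-2},\ldots)$ of $\be$ is lexicographically
at most that of $\al$, for the order $\lx<\nil<\ly$.
\end{itemize}
The letter $\lo$ never occurs at a first difference. Thus $\le$ is a partial
order, and $\dagger$ reverses it.

Let $c_\mf=1$ if $\mf$ is a break, and $c_\mf=t+\mf$ otherwise. Then
$c_\mf\in\K_\mf^\times$ and $\overline{c_\mf}=c_{\mf^\ast}$. We write $c$ for the
operator which multiplies elements of weight $\mf$ by $c_\mf$. For $j\ge0$ put
\begin{equation}\label{eq:xi}
\xi_j=\prod_{1\le i\le j,\ \si^i(t)\notin\mf_0}\big(\si^i(t)+\mf_0\big)\in\K^\times .
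\end{equation}

\subsection{The different kinds of modules}
A \emph{system} $E$ assigns a $\K_\mf$-vector space $E_\al$ to each position
$\al$ of weight $\mf$, and a $\si$-semilinear bijection $s:E_\al\to E_{\al^+}$ to
each arrow. We require the sum of the $E_\al$ of any given weight to be
finite-dimensional. Morphisms of systems are families of linear maps commuting
with $s$. Put $V(E)=\bigoplus_\al E_\al$ and, for $v\in E_\al$,
\[Xv=\begin{cases}s(cv),&\rt(\al)\in\{\lx,\lo\},\\0,&\text{otherwise,}\end{cases}
\qquad
Yv=\begin{cases}s^{-1}v,&\lf(\al)\in\{\ly,\lo\},\\0,&\text{otherwise.}\end{cases}\]
The relations of $A$ are immediate, so $V(E)$ is a module.

A system on a string is determined by $\dim E_\al$. Dimension one gives a
\emph{string module}. In the notation of \cite[Section 4]{H} these are the
modules $V(\om)$, $V(\om,S,I_X)$ and $V(\om,j,w)$. Such a module is simple
exactly when the letters $\lx,\ly$ do not occur.

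Let $C$ be a band with $N$ positions. Then $p$ divides $N$. Choose a base
position $\al\in C$ of weight $\mf_0$ and put
\[\rho=\si^N:\K\to\K,\qquad P=\K[x,x^{-1};\rho],\qquad \xi=\xi_N,\]
where $x\la=\rho(\la)x$. Up to isomorphism, a system on $C$ is the same as a
finite-dimensional $P$-module $M=E_\al$, with $x$ acting as $s^N$. For
$M=P/Pf$, where
\[f=a_0+a_1x+\cdots+a_dx^d,\qquad a_0a_d\ne0,\]
we obtain the \emph{band module} $V(\al,f)$. We call $f$ \emph{indecomposable} if
$P/Pf$ is, and $f,g$ \emph{similar} if $P/Pf\simeq P/Pg$.

If $m=0$, then $N=p$ and $V(\al,f)$ is the module $V(\om,f)$. If $m>0$, deleting
the letters $\lo$ from $\zeta_0\cdots\zeta_{N-1}$ leaves a word $w$ of length
$Nm/p$, and $V(\al,f)$ is the module $V(\om,w,f)$. The words which arise are the
\emph{non-periodic $m$-words}: those of positive length divisible by $m$ which
are not proper powers of a word of such length. We always label a band module by
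the $P$-module $M$, as in \cite[Proposition 5.5, Remark 5.15]{H}.

\begin{theorem}[{\cite[Theorem 5.7]{DGO}}]\label{thm:DGO}
Every module is a direct sum of string modules and band modules $V(\al,f)$ with
$f$ indecomposable, and these modules are indecomposable. In particular, every
module is isomorphic to some $V(E)$.
\end{theorem}

\subsection{Morphisms}
An $R$-linear map $\ph:V(E)\to V(E')$ has blocks $\ph_{\be\al}:E_\al\to E'_\be$,
where $\al$ and $\be$ have the same weight.

\begin{proposition}\label{prop:hom}
The map $\ph$ is an $A$-module homomorphism iff
\begin{enumerate}
\item[(i)] $\ph_{\be\al}=0$ unless $\be\le\al$, and
\item[(ii)] $\ph_{\be^+\al^+}\,s=s\,\ph_{\be\al}$ whenever
$\rt(\al)=\rt(\be)\ne\nil$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ph$ be a homomorphism. Then (ii) is a block of the equation $\ph X=X\ph$ if
the common letter is $\lx$ or $\lo$, and of $\ph Y=Y\ph$ if it is $\ly$.

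If $\mf$ is a break, then in weight $\mf$ the image of $Y$ is the sum of the
$E_\al$ with $\rt(\al)=\ly$, and the kernel of $X$ is the sum of those with
$\rt(\al)\ne\lx$. Since $\ph$ respects images and kernels, $\ph_{\be\al}\ne0$
implies $\rt(\be)\le\rt(\al)$. If $\mf$ is not a break, both letters are $\lo$.
Whenever the letters are equal and not $\nil$, (ii) gives
$\ph_{\be^+\al^+}\neq0$ and we repeat the argument. This proves the first
lexicographic inequality. The second is proved in the same way: if
$\si^{-1}(\mf)$ is a break, the image of $X$ and the kernel of $Y$ in weight
$\mf$ are given by $\lf(\al)=\lx$ and $\lf(\al)\ne\ly$.

Conversely, assume (i) and (ii). We compare the maps between the weights $\mf$
and $\si(\mf)$. If $\mf$ is not a break, (ii) suffices. Let $\mf$ be a break, let
$\al$ have weight $\mf$ and let $\ga$ have weight $\si(\mf)$.

The block $E_\al\to E'_\ga$ of $\ph X$ vanishes unless $\rt(\al)=\lx$ and
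$\ga\le\al^+$, which forces $\lf(\ga)=\lx$. The same block of $X\ph$ vanishes
unless $\ga=\be^+$ with $\rt(\be)=\lx$ and $\be\le\al$, which forces
$\rt(\al)=\lx$. So both vanish unless $\rt(\al)=\lf(\ga)=\lx$, and then they agree
by (ii). Likewise, the blocks $E_\ga\to E'_\al$ of $\ph Y$ and $Y\ph$ both vanish
unless $\rt(\al)=\lf(\ga)=\ly$, and then they agree by (ii).
\end{proof}

\begin{corollary}\label{cor:diag}
The blocks $\ph_{\al\al}$ of a homomorphism $\ph$ form a morphism of systems
$\ph^0:E\to E'$, and $\ph$ is bijective iff $\ph^0$ is. In particular
$V(E)\simeq V(E')$ iff $E\simeq E'$.
\end{corollary}
\begin{proof}
The first claim is (ii) for $\be=\al$. By (i), every homomorphism, including the
inverse of an isomorphism, is a finite block triangular matrix on each weight
space.
\end{proof}

\section{Admissible forms and the finitistic dual}\label{sec:forms}

\subsection{The dual system}
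For $\al$ of weight $\mf$, let $E^\sharp_\al$ be the space of additive maps
$\psi:E_{\al^\dagger}\to\K_\mf$ with $\psi(\la v)=\overline\la\psi(v)$. These
spaces form a system under
\begin{equation}\label{eq:duals}
(s\psi)(sv)=\si\big(c^{-1}\psi(v)\big).
\end{equation}
Iterating, we get
\begin{equation}\label{eq:iterate}
(s^j\psi)(s^jv)=\xi_j^{-1}\si^j\big(\psi(v)\big)
\qquad\text{if $s^j\psi$ has weight $\mf_0$.}
\end{equation}

\begin{proposition}\label{prop:dualsys}
Extension by zero identifies $V(E^\sharp)$ with $V(E)^\sharp$.
\end{proposition}
\begin{proof}
This is clear for the underlying $R$-modules. Let $\psi\in E^\sharp_\al$ and
$v\in E_{\al^\dagger}$, and compute in $V(E)^\sharp$. The functional $X\psi$ is
zero unless $\rt(\al^\dagger)\in\{\ly,\lo\}$, that is, $\rt(\al)\in\{\lx,\lo\}$.
In that case it is supported on $sE_{\al^\dagger}$, and
$(X\psi)(sv)=\si(\psi(v))$. So $X\psi=s(c\psi)$.

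Similarly, $Y$ kills $E^\sharp_\ga$ unless $\lf(\ga)\in\{\ly,\lo\}$. In that case
write $\ga=\al^+$. Then $Ys\psi$ is supported on $E_{\al^\dagger}$, and
\[(Ys\psi)(v)=\si^{-1}\big((s\psi)(s(cv))\big)=c^{-1}\psi(cv)=\psi(v).\qedhere\]
\end{proof}

\subsection{The diagonal part of a form}
Let $F$ be a sesquilinear form on $V(E)$ and $F_{\al\be}$ its restriction to
$E_\al\times E_\be$. This is the block of $\tilde F$ from $E_\al$ to
$E^\sharp_{\be^\dagger}$. By Propositions \ref{prop:hom} and \ref{prop:dualsys},
$F$ is admissible iff
\begin{subequations}\label{eq:adm}
\begin{align}
\label{eq:adm1}&F_{\al\be}=0\quad\text{unless }\be^\dagger\le\al,\\
\label{eq:adm2}&F(sv,sv')=\si\big(c^{-1}F(v,v')\big)\quad
\text{for $v\in E_\al$, $v'\in E_\be$, if $\rt(\al)=\rt(\be)^\dagger\ne\nil$.}
\end{align}
\end{subequations}
The \emph{diagonal part} $F^0$ keeps the blocks $F_{\al\al^\dagger}$ and replaces
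all others by zero. We call $F$ \emph{diagonal} if $F=F^0$.

\begin{proposition}\label{prop:diag}
Let $F$ be admissible. Then $F^0$ is admissible, and it is non-degenerate iff $F$
is. If $F$ is $\ep$-symmetric, or $\ep$-symmetric and trace-valued, then so is
$F^0$. If $\ph$ is an isometry from $F$ to $F'$, then $\ph^0$ is an isometry of
their diagonal parts.
\end{proposition}
\begin{proof}
The first claims follow from Corollary \ref{cor:diag} applied to $\tilde F$.
Clearly $(F^\sharp)^0=(F^0)^\sharp$. In
$F^0(v,v)=\sum_\al F(v_\al,v_{\al^\dagger})$ the terms with $\al\ne\al^\dagger$
come in pairs $\la+\ep\overline\la$, and the others are $F(v_\al,v_\al)$. So $F^0$
is trace-valued if $F$ is.

Finally let $v\in E_\al$ and $v'\in E_{\al^\dagger}$. A term
$F'(\ph_{\be\al}v,\ph_{\ga\al^\dagger}v')$ of $F'(\ph v,\ph v')$ vanishes unless
$\al\le\ga^\dagger\le\be\le\al$. Hence $F(v,v')=F'(\ph^0v,\ph^0v')$.
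\end{proof}

\subsection{Self-dual strings and bands}\label{sec:selfdual}
Let $C$ be a string or band with $C^\dagger=C$. There are two possibilities.
\begin{itemize}
\item The involution $\dagger$ fixes one, hence every, position of $C$. We call
$C$ \emph{real}. This means that $\om$ is real and that $\lx,\ly$ do not occur. A
real band exists only on a finite real orbit without breaks.
\item There are $\al\in C$ and $j>0$ with $\al^\dagger=\al^{+j}\ne\al$. Then
$\al^{+2j}=\al$. So $C$ is a band, $N$ is even, and $\dagger$ rotates $C$ by
$N/2$ steps. We call $C$ a \emph{M\"obius band}.
\end{itemize}

For $e\ge0$ with $\si^e(\mf_0)=\mf_0^\ast$, define an automorphism of $\K$ by
\[\theta_e(\la)=\overline{\si^e(\la)}.\]
It commutes with $\rho$, and it sends $\si^i(t)+\mf_0$ to $\si^{i+e}(t)+\mf_0$.
For a self-dual band we put $e=0$ if it is real and $e=N/2$ if it is M\"obius,
and we write $\theta=\theta_e$. Then
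\begin{equation}\label{eq:theta}
\begin{aligned}
\theta^2&=\Id,&\theta(\xi)&=\xi&&\text{for a real band,}\\
\theta^2&=\rho,&\xi_e\,\theta(\xi_e)&=\xi&&\text{for a M\"obius band.}
\end{aligned}
\end{equation}
A \emph{$\theta$-form} on a $\K$-vector space is a biadditive $\K$-valued map
with $B(\la v,\mu v')=\la\theta(\mu)B(v,v')$. Two such forms are
\emph{congruent} if a linear bijection carries one to the other.

\begin{lemma}\label{lem:B}
Let $E$ be a system on a self-dual band with base position $\al$, let $M=E_\al$,
and let $j\ge0$ satisfy $\al^{+j}=\al^\dagger$. Then $B(v,v')=F(v,s^jv')$ defines
a bijection from the diagonal admissible forms $F$ on $V(E)$ to the
$\theta_j$-forms $B$ on $M$ with
\begin{equation}\label{eq:inv}
B(xv,xv')=\xi^{-1}\rho\big(B(v,v')\big).
\end{equation}
The form $F$ is non-degenerate iff $B$ is, and it is $\ep$-symmetric iff
\begin{equation}\label{eq:sym}
B(s^{2j}v,v')=\ep\,\xi_j^{-1}\theta_j\big(B(v',v)\big).
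\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:adm2}, $F$ is determined by $F_{\al\al^\dagger}$. By
\eqref{eq:iterate}, transporting this block once around the band returns the same
block iff \eqref{eq:inv} holds. The claim on non-degeneracy is then clear. If
$B^\sharp$ corresponds to $F^\sharp$, then \eqref{eq:iterate} gives
\[B^\sharp(s^{2j}v,v')=F^\sharp(s^js^jv,s^jv')
=\xi_j^{-1}\si^j\big(F^\sharp(s^jv,v')\big)=\xi_j^{-1}\theta_j\big(B(v',v)\big).
\qedhere\]
\end{proof}

\section{Description of the pseudo-unitarizable modules}\label{sec:modules}

\subsection{Duals of the indecomposable modules}
By Proposition \ref{prop:dualsys}, the dual of the string module of $C$ is the
string module of $C^\dagger$. On a non-real orbit this reads
$V(\om,j,w)^\sharp\simeq V(\om,j+m/2,w^\dagger)$.

\begin{proposition}\label{prop:dualband}
Let $V(\al,f)$ be any band module, and let $e\geq 0$ satisfy
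$\si^e(\mf_0)=\mf_0^\ast$. Then $V(\al,f)^\sharp\simeq V(\al',f^\sharp)$, where
$\al'=(\al^{+e})^\dagger$ and
\begin{equation}\label{eq:fsharp}
f^\sharp=\sum_{k=0}^d(\xi x)^k\,\theta_e(a_{d-k})
=\sum_{k=0}^d\xi_{kN}\,\si^{kN+e}(\overline{a_{d-k}})\,x^k .
\end{equation}
\end{proposition}
\begin{proof}
Write $\theta=\theta_e$. Composition with $s^e$ identifies $E^\sharp_{\al'}$ with
the space $M^\vee$ of $\theta$-semilinear maps $\psi:P/Pf\to\K$. By
\eqref{eq:iterate}, the action of $x$ on $M^\vee$ is
\begin{equation}\label{eq:Mdual}
(x\psi)(v)=\xi^{-1}\rho\big(\psi(x^{-1}v)\big).
\end{equation}
Put $u=\xi x$, so that $P=\K[u,u^{-1};\rho]$. Let $\widehat P$ be the
$P$-bimodule of all formal series $\sum_{j\in\Z}\la_ju^j$. By \eqref{eq:Mdual},
the map
\[M^\vee\to\widehat P,\qquad \psi\mapsto\sum_j\psi(x^j+Pf)\,u^j\]
is an injective homomorphism of left $P$-modules.

Let $g=\sum_ku^{-k}\theta(a_k)$. The coefficient of $u^i$ in
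$(\sum_j\la_ju^j)g$ is $\sum_k\la_{i+k}\,\theta\rho^i(a_k)$. This is the value at
$x^if$ of the $\theta$-semilinear map $P\to\K$ given by $x^j\mapsto\la_j$.
Therefore the image of $M^\vee$ is $\{\Psi\in\widehat P:\Psi g=0\}$.

Let $g_+$ and $g_-$ be the inverses of $g$ in the skew fields of Laurent series
in $u$ and in $u^{-1}$, and put $\Psi_0=g_+-g_-$. Then $\Psi_0g=0=g\Psi_0$. If
$a\in P$ and $a\Psi_0=0$, then $ag_+=ag_-$ has finitely many terms, so $a\in Pg$.
Hence $P\Psi_0\simeq P/Pg$. This has dimension $d=\dim M^\vee$, so
$M^\vee\simeq P/Pg$. Finally $f^\sharp=u^dg$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:main}
Let $\om$ be any orbit with $\om^\ast=\om$. The pseudo-unitarizable indecomposable
modules are exactly the following.
\begin{enumerate}
\item[(i)] The simple string modules, if $\om$ is real.
\item[(ii)] If $\om$ is finite and has no breaks, the modules $V(\om,f)$ with $f$
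indecomposable and similar to $f^\sharp$. Here $N=p$, and $e=0$ if $\om$ is real,
$e=p/2$ if it is not.
\item[(iii)] If $\om$ is finite and has $m>0$ breaks, the modules $V(\om,w,f)$
such that the non-periodic $m$-word $w$ has the form $w_0w_0^\dagger$ with
\[|w_0|\equiv\begin{cases}0\pmod m,&\text{if $\om$ is real,}\\
m/2\pmod m,&\text{if $\om$ is not real,}\end{cases}\]
and $f$ is indecomposable and similar to $f^\sharp$. Here $e=p|w_0|/m$ and $N=2e$.
\end{enumerate}
An arbitrary module is pseudo-unitarizable iff each indecomposable module $U$
occurs in it as a summand as often as $U^\sharp$ does.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:diag} and Proposition \ref{prop:dualsys}, $V(E)$ is
pseudo-unitarizable iff $E\simeq E^\sharp$. The last statement follows from the
Krull--Schmidt theorem on each string and band.

If $E$ is supported on $C$, then $E^\sharp$ is supported on $C^\dagger$. So $C$
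must be self-dual. The self-dual strings are the real ones, and this gives (i).
For a self-dual band with $e$ as in Section \ref{sec:selfdual}, we have $\al'=\al$
in Proposition \ref{prop:dualband}. The condition is then that $f$ be similar to
$f^\sharp$.

It remains to list the self-dual bands. If $m=0$ there is only one band. It is
real if $\om$ is real, and M\"obius otherwise. If $m>0$, a band is self-dual iff
$N$ is even and
\[\si^{N/2}(\mf_0)=\mf_0^\ast,\qquad \zeta_{i+N/2}=\zeta_i^\dagger\quad(i\in\Z).\]
The conditions on $N$ say that $N/p=|w|/m$ is even if $\om$ is real, and odd if it
is not. They imply that $\si^{N/2}$ acts on $\om$ as $\ast$, and so preserves the
set of breaks. The two halves of $\zeta_0\cdots\zeta_{N-1}$ then have the letter
$\lo$ in the same places, and the condition on $\zeta$ becomes
$w=w_0w_0^\dagger$.
\end{proof}

\begin{remark}
For real $\om$, formula \eqref{eq:fsharp} specializes to the two formulas for
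$f^\sharp$ in \cite[Theorems 5.6 and 5.12]{H}, and Theorem \ref{thm:main} gives
back the classification proved there.
\end{remark}

\section{Description of the symmetric forms}\label{sec:symmetric}

\subsection{Reduction to the diagonal part}
\begin{lemma}\label{lem:half}
Let $H$ be a trace-valued $\ep$-symmetric form on $V(E)$ with $H^0=0$. Then
$H=G+\ep G^\sharp$ for an admissible form $G$ such that $G_{\al\be}=0$ whenever
$H_{\al\be}=0$.
\end{lemma}
\begin{proof}
Draw an arrow $(\al,\be)\to(\al^+,\be^+)$ whenever
$\rt(\al)=\rt(\be)^\dagger\neq\nil$. Each pair has at most one incoming and one
outgoing arrow. By \eqref{eq:adm2}, the set
$\Sigma=\{(\al,\be):H_{\al\be}\ne0\}$ is a union of connected components of this
graph.

Every component $\Delta\subseteq\Sigma$ is a path with a first or a last vertex.
Indeed, otherwise $\al$ and $\be^\dagger$ would have the same weight and the same
letters in both directions for $(\al,\be)\in\Delta$. Then $\be=\al^\dagger$,
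contrary to $H^0=0$.

The flip $(\al,\be)\mapsto(\be,\al)$ is an automorphism of the directed graph
$\Sigma$. If it interchanges two components, let $G=H$ on one of them and $G=0$ on
the other.

If the flip preserves $\Delta$, it fixes the first or last vertex, and hence every
vertex. Choose $(\al,\al)\in\Delta$. The weight $\mf$ of $\al$ satisfies
$\mf^\ast=\mf$. Choose a basis $v_i$ of $E_\al$ and write
$H(v_i,v_i)=\la_i+\ep\overline{\la_i}$ with $\la_i\in\K_\mf$. Let $G(v_i,v_j)$ be
$H(v_i,v_j)$, $\la_i$ or $0$ according as $i<j$, $i=j$ or $i>j$. Since $\Delta$
has no cycle, \eqref{eq:adm2} extends $G_{\al\al}$ uniquely along $\Delta$. The
forms $G+\ep G^\sharp$ and $H$ agree at $(\al,\al)$ and both satisfy
\eqref{eq:adm2}, so they agree on $\Delta$.

Put $G=0$ outside $\Sigma$. Then $G$ satisfies \eqref{eq:adm} and has the required
properties.
\end{proof}

\begin{proposition}\label{prop:reduce}
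Every non-degenerate trace-valued $\ep$-symmetric form $F$ on $V=V(E)$ is
isometric to $F^0$.
\end{proposition}
\begin{proof}
The set $\Gamma=\{\al:E_\al\ne0\}$ is stable under $\dagger$, since $F^0$ is
non-degenerate. Write $\be\le_k\al$ if $\Gamma$ contains a chain
$\be=\ga_0<\cdots<\ga_j=\al$ with $j\ge k$. Say that an endomorphism $g$ has
\emph{depth} $k$ if $g_{\be\al}=0$ unless $\be\le_k\al$. Say that an admissible
form $G$ has depth $k$ if $G_{\al\be}=0$ unless $\be^\dagger\le_k\al$. Chains can
be concatenated, and $\dagger$ reverses them. So if $G,g,g'$ have depths $k,i,j$,
then $G(g\,\cdot,g'\,\cdot)$ has depth $k+i+j$.

The form $H=F-F^0$ is trace-valued and has depth $1$. Suppose it has depth
$k\ge1$. By Lemma \ref{lem:half}, $H=G+\ep G^\sharp$ with $G$ of depth $k$. Since
$F^0$ is diagonal and non-degenerate, $G(v,v')=F^0(gv,v')$ for some
$g\in\End_A(V)$ of depth $k$. Then $\ep G^\sharp(v,v')=F^0(v,gv')$, and therefore
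\[F(v-gv,v'-gv')-F^0(v,v')=F^0(gv,gv')-H(gv,v')-H(v,gv')+H(gv,gv').\]
The right hand side has depth $2k$. The map $1-g$ is an automorphism by
Corollary \ref{cor:diag}. Replacing $F$ by its pull-back along $1-g$ thus keeps
$F^0$ and doubles the depth of $F-F^0$.

Repeating this gives automorphisms $1-g_1,1-g_2,\ldots$ with $g_j$ of depth
$2^{j-1}$. Endomorphisms and forms of depth at least $\dim V_\mf$ vanish on
$V_\mf$ and on $V_\mf\times V$, respectively. Hence the products
$(1-g_1)\cdots(1-g_j)$ become constant on each weight space. Their limit is an
automorphism which pulls $F$ back to $F^0$.
\end{proof}

\subsection{The isometry classes}
Fix a base position $\al$ in each self-dual string or band $C$. For an admissible
form $F$ on $V(E)$ put
\[B_C(v,v')=F(v,s^ev'),\qquad v,v'\in E_\al ,\]
where $e=0$ if $C$ is real and $e=N/2$ if $C$ is a M\"obius band.

\begin{theorem}\label{thm:isometry}
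Let $\ep=\pm1$. Modules $V(E)$ with a non-degenerate trace-valued $\ep$-symmetric
form are classified up to isometry by the following data.
\begin{enumerate}
\item[(a)] For each pair $\{C,C^\dagger\}$ with $C\ne C^\dagger$, the isomorphism
class of $E$ on one chosen member of the pair.
\item[(b)] For each real string, the congruence class of $B_C$. It is a
non-degenerate trace-valued $\ep$-Hermitian form over the residue field.
\item[(c)] For the real band, if there is one, the class of the pair $(B_C,x)$
under linear bijections. Here $B_C$ is as in (b), and $x$ is a $\rho$-semilinear
bijection satisfying \eqref{eq:inv}.
\item[(d)] For each M\"obius band, the congruence class of $B_C$. It is a
non-degenerate $\theta$-form, subject to no symmetry condition.
\end{enumerate}
All such data occur, provided only that the resulting weight spaces are
finite-dimensional.
\end{theorem}
\begin{proof}
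We first show that on a M\"obius band the form determines the module. Let $B$ be
any non-degenerate $\theta$-form on a finite-dimensional space $M$. For each
$v\in M$, the map $v'\mapsto\theta(B(v',v))$ is $\theta$-semilinear. So there is a
unique $xv\in M$ with
\begin{equation}\label{eq:asym}
B(xv,v')=\ep\,\xi_e^{-1}\theta\big(B(v',v)\big)\qquad\text{for all }v'\in M.
\end{equation}
The map $x$ is injective and semilinear for $\theta^2=\rho$, hence bijective.
Using \eqref{eq:asym} twice and then \eqref{eq:theta}, we get
\[B(xv,xv')=\ep\,\xi_e^{-1}\theta\big(B(xv',v)\big)
=\xi_e^{-1}\theta(\xi_e)^{-1}\theta^2\big(B(v,v')\big)
=\xi^{-1}\rho\big(B(v,v')\big).\]
Thus \eqref{eq:inv} holds automatically, and \eqref{eq:asym} is \eqref{eq:sym} for
$j=e$. By Lemma \ref{lem:B}, there is exactly one $P$-module structure on $M$ for
which $B$ comes from a diagonal $\ep$-symmetric form. In particular, every
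congruence commutes with $x$.

The data are isometry invariants by Proposition \ref{prop:diag}. Conversely,
suppose that $(V(E),F)$ and $(V(E'),F')$ have the same data. By
Proposition \ref{prop:reduce} we may assume that $F$ and $F'$ are diagonal. Both
modules are then orthogonal sums over the sets $C\cup C^\dagger$.

If $C\neq C^\dagger$, the forms identify the systems on $C^\dagger$ with the duals
of the systems on $C$. An isomorphism on $C$, together with its inverse transpose
on $C^\dagger$, is an isometry. If $C=C^\dagger$, we have a congruence
$E_\al\to E'_\al$, which commutes with $x$ when $C$ is a band. It extends along
$s$ to an isomorphism of systems on $C$, and this is an isometry by
\eqref{eq:adm2}.

To realize (a), give $U\oplus U^\sharp$ the form
$F((v,\psi),(v',\psi'))=\psi(v')+\ep\overline{\psi'(v)}$. To realize (b), extend
$B_C$ along the string by \eqref{eq:adm2}. For (c) and (d) use Lemma \ref{lem:B}
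and the first paragraph. These diagonal forms are trace-valued, by the computation
in the proof of Proposition \ref{prop:diag}. Now take the orthogonal sum.
\end{proof}

\begin{corollary}\label{cor:matrix}
A module on a M\"obius band has a non-degenerate $\ep$-symmetric form iff its
$P$-module is isomorphic to $\K^d$ with
\[xv=\ep\,\xi_e^{-1}(Q^{T})^{-1}\theta(Q)\,\rho(v)\]
for some $Q\in GL_d(\K)$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:diag} it suffices to consider diagonal forms. The formula
is \eqref{eq:asym} for $B(v,v')=v^TQ\,\theta(v')$.
\end{proof}

\begin{corollary}
Let $\om$ be real with a break, and let $\K=\C$ with complex conjugation. If $V$
has no simple string module as a direct summand, then every non-degenerate
symmetric form on $V$ has equally many positive and negative squares on each
weight space.
\end{corollary}
\begin{proof}
We may take the form to be diagonal. No position with $E_\al\ne0$ is fixed by
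$\dagger$, so each weight space is an orthogonal sum of hyperbolic spaces
$E_\al\oplus E_{\al^\dagger}$.
\end{proof}

\subsection{Symmetric or skew-symmetric}
A simple string module on a real orbit has a non-degenerate $\ep$-symmetric form
iff $\overline\la=\ep\la$ for some $\la\in\K^\times$. We now treat $V(\al,f)$ for
a self-dual band, with $f$ indecomposable of degree $d$. We assume that $\rho$ has
finite order $h$. Put
\[k=\K^\rho,\qquad z=x^h,\qquad Z=k[z,z^{-1}],\qquad
\nu=\xi_{hN}=\xi\rho(\xi)\cdots\rho^{h-1}(\xi)\in k .\]
The ring $Z$ is the centre of $P$. By \eqref{eq:theta}, $\theta^2$ is the identity
on $k$ and $\theta(\nu)=\nu$. So $Z$ has an involution $\iota$ which equals
$\theta$ on $k$ and sends $z$ to $(\nu z)^{-1}$.

Since $M=P/Pf$ is indecomposable, its annihilator in $Z$ is $\pi^\ell Z$ for a
monic irreducible $\pi\in k[z]$. The polynomial $\pi^\ell$ is also the minimal
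polynomial of the $\K$-linear operator $z$ on $M$, because conjugation by $x$
shows that the latter has coefficients in $k$.

We use the following standard facts on bounded modules over a principal ideal
domain, see \cite[Chapter 3]{J}. The cyclic algebra $P/\pi P$ is central simple of
degree $h$ over $Z/\pi Z$, and $M$ is isomorphic to the unique indecomposable
projective module of $P/\pi^\ell P$. In particular $M$ is determined by
$\pi^\ell$. The ring $\End_P(M)$ is local, and its residue ring is the
endomorphism ring of the simple module $M/\pi M$. If this is commutative, then
$P/\pi P$ is split and $d=\ell\deg\pi$.

Call $M$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
\theta|_k=\Id,\qquad \pi\mid\nu z^2-1,\qquad d=\ell\deg\pi .
\end{equation}
An exceptional module is of \emph{type A} if the band is real and $\theta=\Id$,
and of \emph{type B} otherwise.

In type B, $\theta$ is a power of $\rho$ by Galois theory. For a real band, $h$ is
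then even and $\theta=\rho^{h/2}$. For a M\"obius band, $\theta^2=\rho$ forces $h$
to be odd, and $\theta\rho^{(h-1)/2}=\theta^h=\Id$. In both cases $j=hN/2$
satisfies $\al^{+j}=\al^\dagger$ and $\theta_j=\Id$. The sequence
$\si^i(t)+\mf_0$ therefore has period $j$, so
\[\kappa:=\xi_{hN/2}\in k,\qquad\kappa^2=\nu .\]
Hence $\pi=z-\delta/\kappa$ with $\delta=\pm1$. In type A we put $\delta=1$.

\begin{theorem}\label{thm:sign}
The module $V(\al,f)$ is pseudo-unitarizable iff $\iota(\pi)Z=\pi Z$. Suppose that
this holds.
\begin{enumerate}
\item[(i)] If $M$ is not exceptional, there are non-degenerate $\ep$-symmetric
forms for both values of $\ep$.
\item[(ii)] If $M$ is exceptional and $\operatorname{char}\K\ne2$, there is such a
form iff $\ep=(-1)^{\ell-1}\delta$.
\item[(iii)] If $M$ is exceptional and $\operatorname{char}\K=2$, there is such a
form in type A iff $d=1$ or $d$ is even, and in type B iff $d$ is odd.
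\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:Mdual}, $(a\psi)(v)=\psi(\iota(a)v)$ for $a\in Z$ and
$\psi\in M^\vee$. So the indecomposable module $M^\vee$ has annihilator
$\iota(\pi)^\ell Z$, which proves the first claim. For the rest, it suffices by
Proposition \ref{prop:diag} to consider diagonal forms.

\textbf{Step 1.} Fix a non-degenerate diagonal form $F$. Identify $\End_P(M)$ with
the endomorphism ring of the system, and let $J$ be its radical. Every diagonal
admissible form equals $F_u=F(u\,\cdot,\cdot)$ for a unique $u\in\End_P(M)$. Write
$F^\sharp=F_\ga$, and define $u'$ by $F(\cdot,u\,\cdot)=F_{u'}$. The map
$u\mapsto u'$ reverses products and restricts to $\iota$ on the image of $Z$. The
form
\[F_u+\ep(F_u)^\sharp=F_{u+\ep u'\ga}\]
is $\ep$-symmetric.

Suppose this form is degenerate for every $u$. Taking $u=1$ gives
$\ep\ga\equiv-1$ modulo $J$, and then $u'\equiv u$ for all $u$. So $\End_P(M)/J$
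is commutative and $\iota$ is trivial on $Z/\pi Z$. Thus $M$ is exceptional, and
(i) is proved. If $\operatorname{char}\K\ne2$, one of $1\pm\ga$ is a unit, so at
least one value of $\ep$ always occurs.

\textbf{Step 2.} Let $M$ be exceptional. Apply Lemma \ref{lem:B} with $j=0$ in
type A and $j=hN/2$ in type B. The forms $B$ are now $\K$-bilinear. Put $y=1$ in
type A and $y=\kappa z$ in type B. Let $W$ be the $\K$-space of bilinear forms on
$M$ with
\begin{equation}\label{eq:W}
B(zv,zv')=\nu^{-1}B(v,v'),\qquad B(v',v)=\ep B(yv,v').
\end{equation}
The first equation follows from \eqref{eq:inv}, and the second is \eqref{eq:sym}.
The formula
\[(\Phi B)(v,v')=\xi^{-1}\rho\big(B(x^{-1}v,x^{-1}v')\big)\]
defines a $\rho$-semilinear map $\Phi:W\to W$ with $\Phi^h=\Id$. The diagonal
$\ep$-symmetric forms correspond to the fixed points $W^\Phi$. By Galois descent,
$W^\Phi$ spans $W$ over $\K$.

Put $\Lambda=\K[z,z^{-1}]$ and extend $\iota$ to $\K(z)$, linearly over $\K$. The
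minimal polynomial of $z$ has degree $d$, so we may identify $M$ with
$\Lambda/\pi^\ell\Lambda$ as a $\Lambda$-module. For $g\in\K(z)$, let $\res g$ be
the constant term of the expansion of $g$ at $0$ minus that of its expansion at
$\infty$. Then $\res\iota(g)=-\res g$, and $\res(g\Lambda)=0$ iff $g\in\Lambda$.

A form satisfying the first equation in \eqref{eq:W} is determined by
$B(\cdot,1)$. Counting dimensions, these forms are therefore exactly
\[B(v,v')=\res\big(g\,v\,\iota(v')\big),\qquad g\in\pi^{-\ell}\Lambda/\Lambda .\]
Such a form is non-degenerate iff $\pi^\ell g$ is coprime to $\pi$. It lies in $W$
iff
\begin{equation}\label{eq:g}
-\iota(g)\equiv\ep yg\pmod\Lambda .
\end{equation}
Put $\varpi=z-\iota(z)=(\nu z^2-1)/(\nu z)$, so that $\iota(\varpi)=-\varpi$.

\textbf{Step 3.} Let $\operatorname{char}\K\ne2$. Then $\varpi/\pi$ is coprime to
$\pi$. So a non-degenerate form has $g=\varpi^{-\ell}u$ with $u\in\Lambda$ coprime
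to $\pi$. Multiply \eqref{eq:g} by $\varpi^\ell$ and reduce modulo $\pi$. Since
$\iota(u)\equiv u$ and $y\equiv\delta$, we obtain $(-1)^{\ell-1}=\ep\delta$. By
Step 1 some value of $\ep$ occurs, and (ii) follows.

\textbf{Step 4.} Let $\operatorname{char}\K=2$. Then $\pi$ is linear or purely
inseparable, so it remains irreducible over the separable extension $\K$ of $k$.
Hence the degenerate forms in $W$ make up a $\K$-subspace. Thus $W^\Phi$ contains
a non-degenerate form iff $W$ does.

If $\deg\pi=2$, we are in type A, $d$ is even, and $g=\varpi^{-\ell}$ gives a
non-degenerate solution of \eqref{eq:g}.

If $\deg\pi=1$, then $d=\ell$. Write $\pi=z-a$ and $z_1=z/a$. Then
$\iota(z_1)=z_1^{-1}$, and $y=z_1^i$ with $i=0$ in type A and $i=1$ in type B. A
non-degenerate form has $g=(z_1+1)^{-\ell}u$ with $u\in\Lambda$ coprime to
$z_1+1$, and \eqref{eq:g} becomes
\[z_1^\ell\,\iota(u)\equiv z_1^i\,u\pmod{(z_1+1)^\ell}.\]
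For $\ell=1$ this always holds. If $\ell-i$ is even, it holds for
$u=z_1^{(\ell-i)/2}$. Conversely let $\ell\ge2$. Modulo $(z_1+1)^2=z_1^2+1$ we
have $\iota(u)\equiv u$. So $z_1^{\ell-i}\equiv1$, and $\ell-i$ is even. This
proves (iii).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Non-real orbits of length two}
We take the algebra of \cite[Section 6.5]{H}: $R=\C[u,t]$, with $\si(u)=1-u$ and
$\si(t)=t$, and $\ast$ is antilinear and fixes $u$ and $t$. Let
$\mf_0=(u-\mu,t-b)$, where $b$ is real, $\operatorname{Re}\mu=1/2$ and
$\mu\neq1/2$. Then $\si(\mf_0)=\mf_0^\ast\ne\mf_0$, so the orbit is not real. We
have $\rho=\Id$, and $\theta$ is complex conjugation.

If $b\ne0$, then $\xi=b^2$, and $V(\om,(x-a)^d)$ is pseudo-unitarizable iff
$|ab|=1$. If $b=0$, then $m=2$ and $\xi=1$. Now $V(\om,w,(x-a)^d)$ is
pseudo-unitarizable iff $w=w_0w_0^\dagger$ with $|w_0|$ odd and $|a|=1$. The
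smallest example has $w=\lx\ly$ and a basis $v,v'$ of weights $\mf_0,\mf_0^\ast$,
with
\[Xv=v',\qquad Yv=a^{-1}v',\qquad Xv'=Yv'=0 .\]
It has one-dimensional weight spaces and is not semisimple, which is impossible
for a pseudo-unitarizable module on a real orbit \cite[Proposition 3.19]{H}. No
simple module on this orbit is pseudo-unitarizable.

Now take instead the $\C$-linear involution $\ast=\si$, and keep $b=0$. Then
$\theta=\Id$. The same words occur, but the condition on $a$ is $a=\pm1$. These
modules are exceptional of type B, and their only symmetry type is
$\ep=(-1)^{d-1}a$.

\subsection{The case of a field}\label{sec:field}
Let $R=\K$ be a field with any automorphism $\si$, and let $\ast=\Id$ and $t=0$.
The band of $\lx\ly$ is M\"obius with $\theta=\si$. So part (d) of
Theorem \ref{thm:isometry} contains the congruence problem
$Q\mapsto S^TQ\,\si(S)$ on $GL_d(\K)$, for every field and every automorphism.
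Canonical matrices for $\K=\C$ and $\si$ the identity or complex conjugation can
be found in \cite{HS}.

If $\K$ is perfect of positive characteristic and $\si$ is the Frobenius map, our
modules are the finite-dimensional Dieudonn\'e modules killed by the
characteristic. Theorem \ref{thm:isometry} classifies their non-degenerate
alternating admissible forms over any such $\K$. If $\K$ is algebraically closed,
the Lang--Steinberg theorem shows that the only invariant in (d) is the rank. The
form is then determined up to isometry by the module, in agreement with \cite{O}
and \cite{M}.

\subsection{The hypotheses cannot be dropped}\label{sec:sharp}
Let $R=\K$ be a field of characteristic two, with $\si=\ast=\Id$ and $t=0$. On the
band of $\lx\ly$, let $F^0$ be the diagonal form given by $Q\in GL_d(\K)$, with
$E_\al=\K^d$ and $\rt(\al)=\lx$. The form $H(v,v')=\sum_i\la_iv_iv_i'$ on
$E_\al\times E_\al$, extended by zero, satisfies \eqref{eq:adm}. So $F=F^0+H$ is
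symmetric and non-degenerate, and it has the same data (a)--(d) as $F^0$. But
$F^0$ is alternating, while $F$ is not if some $\la_i\ne0$. Thus
Theorem \ref{thm:isometry} fails for forms which are not trace-valued.

The failure can be extreme. If the $\la_i$ are linearly independent over the
subfield of squares, then $v\mapsto F(v,v)$ is injective on $E_\al$. Any isometry
between two of these forms with the same $\la_i$ has $\ph_{\al\al}=\Id$. The
matrix $Q$ itself, and not just its congruence class, is then an invariant.

Finally, let $R=\K$ be any field, with $\si=\ast=\Id$ and $t=1$. The regular
module $\K[X,X^{-1}]$ is an indecomposable weight module, and declaring the $X^i$
orthonormal gives a non-degenerate admissible form. Its finitistic dual has
uncountable dimension. So without finite-dimensional weight spaces,
pseudo-unitarizability is no longer equivalent to self-duality.

\end{document}
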